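\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,dsfont}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathds{R}}
\newcommand{\E}{\mathds{E}}
\newcommand{\Q}{\mathds{Q}}
\newcommand{\I}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Ground states beyond the direct jump property]{Ground states and intrinsic ultracontractivity beyond the direct jump property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Schr\"odinger operators $-L+V$, where $L$ generates a L\'evy process whose jump density $f$ decays exponentially or faster. The sharp theory of their ground states has so far required $f^{2\star}$ to be comparable to $f$ at infinity. We work on the other side of this condition. We prove a Liouville--Green formula, written in terms of the Laplace exponent, which gives the ground state up to multiplicative constants. For exponential densities with doubling terms we determine which potentials preserve the one-jump formula $\varphi_0\asymp f/V$, and for polynomial data we find the decay in all three regimes. Finally, we give a necessary and sufficient condition for intrinsic ultracontractivity. It is an integral test which contains the classical criterion for the Laplacian and settles the cases of superexponential and bounded jumps.

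\medskip\noindent
\emph{Key-words}: exponential density, L\'evy process, non-local Schr\"odinger operator, ground state, direct jump property, intrinsic ultracontractivity.

\medskip\noindent
2020 {\it MS Classification}: 47D08, 60G51, 60J35, 47G20, 81Q10.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The problem and the main results}
Let $X$ be a non-zero symmetric L\'evy process in $\R^d$, $d\geq1$, with Gaussian matrix $\Sigma$, L\'evy measure $\nu$ and generator
\begin{equation}\label{eq:L}
L\phi(x)=\tr\big(\Sigma\nabla^2\phi(x)\big)+\frac12\int\big(\phi(x+y)+\phi(x-y)-2\phi(x)\big)\,\nu(dy).
\end{equation}
The operator $-L+V$ corresponds to the Feynman--Kac semigroup
$$
T_t\phi(x)=\E_x\Big[e^{-\int_0^tV(X_s)ds}\phi(X_t)\Big].
$$
Suppose that $X$ has bounded transition densities and that $V$ is locally bounded and tends to infinity. Then the operators $T_t$ are compact and have bounded continuous symmetric kernels $q_t$. The eigenfunctions are bounded and continuous, and the lowest eigenvalue $\lambda_0$ has a strictly positive eigenfunction $\varphi_0$, the \emph{ground state}; see \cite{DC,KL15}. Two basic questions are how fast $\varphi_0$ decays, and when the semigroup is \emph{intrinsically ultracontractive}, which means that for every $t>0$
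\begin{equation}\label{eq:IU}
q_t(x,y)\leq C_t\,\varphi_0(x)\varphi_0(y),\quad x,y\in\R^d.
\end{equation}

Both questions are settled when the density $f$ of large jumps has the \emph{direct jump property}
\begin{equation}\label{eq:DJP}
\limsup_{|x|\to\infty}\frac{f^{2\star}(x)}{f(x)}<\infty .
\end{equation}
Under \eqref{eq:DJP} and mild regularity assumptions, Kaleta and L\H{o}rinczi \cite{KL15} proved that
\begin{equation}\label{eq:onejump}
\varphi_0(x)\asymp\frac{f(x)}{V(x)}\quad\text{for large }|x|,
\end{equation}
and that intrinsic ultracontractivity is equivalent to $V(x)/|\log f(x)|\to\infty$. Here $\asymp$ means that the ratio stays between two positive constants. The property \eqref{eq:DJP} fails for the exponential densities
\begin{equation}\label{eq:exp}
f(x)=e^{-m|x|}|x|^{-\gamma}\quad\text{with}\quad \rho:=\frac{d+1}{2}-\gamma\geq0,
\end{equation}
and for superexponential tails. Baraniewicz and Kaleta \cite{BK} began the quantitative study of the densities \eqref{eq:exp} with $\rho>0$, in the absence of a potential. They showed that $f^{n\star}(x)/f(x)\asymp|x|^{(n-1)\rho}$, so that no fixed number of jumps dominates, and they named operator semigroups and mathematical physics among the intended applications. Our aim is to answer the two questions above when \eqref{eq:DJP} fails. The results fall into three parts.

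\medskip\noindent
(1) \textsl{A Liouville--Green formula for ground states:}
Let $X$ be isotropic, with Laplace exponent $\Lambda(\xi)=\log\E_0e^{\xi X_1\cdot e_1}$. For a radial potential write $U(r)=V(x)-\lambda_0$, where $r=|x|$, and put
\begin{equation}\label{eq:scales}
\xi(r)=\Lambda^{-1}(U(r)),\qquad v(r)=\Lambda'(\xi(r)),\qquad \ell(r)=\frac{v(r)}{U(r)}.
\end{equation}
The paths which contribute most to $\varphi_0$ move towards the origin with speed $v$, in steps of length about $\ell$. Theorem \ref{th:LG} shows that for regular $U$ with $\ell(r)\leq Cr^{1-\eps}$,
\begin{equation}\label{eq:LGintro}
\varphi_0(x)\asymp r^{-\frac{d-1}{2}}\,v(r)^{-\frac12}\exp\Big(-\int^r\xi(s)\,ds\Big).
\end{equation}
For the process we assume only that $\Lambda$ is unbounded on its domain of finiteness and that $\Lambda\Lambda''\leq C(\Lambda')^2$. This holds for \eqref{eq:exp} with $\rho>0$, for all log-concave tails, for bounded jumps and for Brownian motion. The theorem also covers potentials with a finite limit at infinity. It is stated for an exterior problem, so it applies to compound Poisson generators as well.

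\medskip\noindent
(2) \textsl{Three regimes for exponential densities:}
Let $f(x)\asymp e^{-m|x|}g(|x|)$ and $V(x)\asymp U(|x|)$, with monotone doubling $g$ and $U$. Theorem \ref{th:one} states that
$$
\text{\eqref{eq:onejump} holds}\quad\Longleftrightarrow\quad\int^\infty\frac{r^{\frac{d-1}2}g(r)}{U(r)}\,dr<\infty .
$$
Thus a sufficiently strong potential restores the one-jump formula. For \eqref{eq:exp} and $V(x)=b|x|^\beta$ we obtain the complete picture (Corollary \ref{cor:exp}). Put $c_0=(2\pi/m)^{(d-1)/2}$.
\begin{itemize}
\item If $\beta>\rho$, then $\varphi_0\asymp f/V$.
\item If $\beta=\rho$, then $\varphi_0\asymp r^{\alpha}f/V$, where $\alpha>0$ solves $c_0\mathrm B(\rho,\alpha)=b$ and $\mathrm B$ is the beta function. The exponent varies continuously with the coupling constant.
\item If $\beta<\rho$, then \eqref{eq:LGintro} holds, and $\varphi_0/f$ grows like a stretched exponential of order $1-\beta/\rho$.
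\end{itemize}
A further transition occurs at $\beta=\rho/(1+\rho)$. At and below this value, $T_t\I_K$ is not comparable to $\varphi_0$ for any time $t$ and any ball $K$.

\medskip\noindent
(3) \textsl{An integral test for intrinsic ultracontractivity:}
Here $X$ need only be comparable to an isotropic process, and $V$ need only be comparable to an increasing profile $U$, both as in part (1). Theorem \ref{th:IU} states that the semigroup is intrinsically ultracontractive if and only if
\begin{equation}\label{eq:testintro}
\int^\infty\frac{dr}{v(r)}<\infty\qquad\text{and}\qquad\lim_{r\to\infty}\frac{r\,\xi(r)}{U(r)}=0 .
\end{equation}
For the Laplacian this reduces to $\int^\infty U^{-1/2}\,dr<\infty$. Suppose that $f(x)\asymp e^{-a|x|^p}$ with $p>1$, or that the jumps are bounded ($p=\infty$). Then the potential
$$
V(x)=|x|\,(\log|x|)^{1-1/p}\,(\log\log|x|)^{\theta}\quad\text{for large }|x|
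$$
gives an intrinsically ultracontractive semigroup exactly when $\theta>1$.

\subsection*{Beyond the direct jump property -- earlier work, methods, limitations}
The probabilistic study of eigenfunctions of L\'evy--Schr\"odinger operators goes back to Carmona, Masters and Simon \cite{CMS}. The formula \eqref{eq:onejump} was found by Kulczycki and Siudeja \cite{KuS} for relativistic stable processes and by Kaleta and Kulczycki \cite{KK} for stable ones, before the general result of \cite{KL15}. Heat kernel estimates under \eqref{eq:DJP} are due to Kaleta and Schilling \cite{KS}. For decaying potentials we refer to Kaleta and L\H{o}rinczi \cite{KL17}, and to Kaleta, Schilling and Sztonyk \cite{KSS}, who describe a transition in the exponential rate of decay.

The work closest to ours is that of Chen and Wang \cite{CW15,CW16}. They consider symmetric jump processes without \eqref{eq:DJP}, including those with bounded and superexponential jumps. They locate the critical power of $V$ for intrinsic ultracontractivity and estimate $\log\varphi_0$. Upper bounds of Agmon type for jump generators were obtained by Klein, L\'eonard and Rosenberger \cite{KLR}. As far as we know, neither estimates of $\varphi_0$ up to constants nor a necessary and sufficient condition for \eqref{eq:IU} have been available for these classes of jumps. For the Laplacian both are classical, see Davies and Simon \cite{DS}, Davies \cite{D}, and Alziary and Tak\'a\v{c} \cite{AT}.

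Several of our tools are borrowed. The comparison functions in Section \ref{sec:general} follow the Liouville--Green ansatz \cite{O}, and they are used through martingales as in \cite{CMS}. The reduction of convolutions to weighted one-dimensional integrals in Section \ref{sec:exp} follows the idea of \cite{BK}. The reduction of \eqref{eq:IU} to the bound $T_t1\leq C\varphi_0$, and the decomposition of paths by the smallest ball they visit, are taken from \cite{KuS,KK,KL15}. The main step in Section \ref{sec:IU} is to recover the time needed to descend from infinity from the change of $\log\varphi_0$ when $V$ is multiplied by a constant. Only rough estimates are needed for this, which is why $V$ may be irregular and $X$ anisotropic.

The results have some limitations. We prove two-sided estimates, not the existence of limits. For sign-changing eigenfunctions we obtain only upper bounds. Potentials of faster than polynomial growth, and L\'evy measures too irregular to satisfy the assumptions below, are not treated.

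\section{General estimates}\label{sec:general}

Throughout, $r=|x|$ and $B_R$ is the closed ball of radius $R$ centred at $0$. Potentials are Borel, locally bounded and bounded below. The letters $c,C$ denote positive constants whose values may change. They may depend on the process and the potential, but not on the spatial variable. Monotonicity is understood in the weak sense.

\subsection{The exterior problem and comparison}
Let $\tau_R=\inf\{t\geq0:X_t\in B_R\}$. If $V\geq c>0$ outside $B_R$, we put
$$
u_V(x)=u_{V,R}(x):=\E_x\Big[e^{-\int_0^{\tau_R}V(X_s)ds};\ \tau_R<\infty\Big].
$$
This function is at most $1$, equals $1$ on $B_R$, and decreases when $V$ increases.

\begin{lemma}\label{lem:comp}
\textup{(a)} Let $V\geq c>0$ outside $B_R$, and let $\phi\in C^2(\R^d)$ be bounded and strictly positive. If $L\phi\leq V\phi$ outside $B_R$, then $u_V\leq C\phi$. If $L\phi\geq V\phi$ outside $B_R$, then $u_V\geq c\phi$.

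\textup{(b)} Let $\varphi$ be bounded and continuous, with $T_t\varphi=e^{-\lambda t}\varphi$ for $t>0$, and let $V-\lambda\geq c>0$ outside $B_R$. Then $|\varphi|\leq Cu_{V-\lambda}$. If $\varphi>0$, then $\varphi\asymp u_{V-\lambda}$ on $\R^d$.
\end{lemma}\begin{proof}
Let $Y_t=e^{-\int_0^tV(X_s)ds}\phi(X_t)$. By It\^o's formula, the bounded process $Y_{t\wedge\tau_R}$ is a supermartingale in the first case of (a) and a submartingale in the second. It converges to $Y_{\tau_R}\I_{\{\tau_R<\infty\}}$, and $\phi\asymp1$ on $B_R$. This gives (a). For (b), apply the same argument to the martingale $e^{-\int_0^t(V(X_s)-\lambda)ds}\varphi(X_t)$.
\end{proof}

\subsection{The two-sided bound of Liouville--Green type}
In the rest of this section $X$ is isotropic, that is, $\Sigma=\sigma I$ and $\nu$ is rotation invariant. Let
$$
\Lambda(\xi)=\sigma\xi^2+\int\big(e^{\xi y_1}-1-\xi y_1\big)\,\nu(dy),\qquad m=\sup\{\xi\geq0:\Lambda(\xi)<\infty\}.
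$$
We suppose that $m\in(0,\infty]$. On $[0,m)$ the function $\Lambda$ is smooth, strictly increasing and convex, and $\Lambda(0)=0$. We use the following assumptions on the process and on the profile $U$, with the notation \eqref{eq:scales}.

\medskip
\begin{itemize}
\item[\bfseries(A)] $\Lambda(m-)=\infty$, and there is $C_0\geq1$ such that $\Lambda\Lambda''\leq C_0(\Lambda')^2$ on $(0,m)$.
\medskip
\item[\bfseries(B)] $U$ is a positive $C^2$ function on a half-line, $r|U'|+r^2|U''|\leq CU$, and one of the following holds:
\begin{itemize}
\item[a)] $U$ converges at infinity to a number in $(0,\Lambda(m-))$;
\item[b)] $U$ increases to infinity, (A) holds, and $\ell(r)\leq Cr^{1-\eps}$ for some $\eps\in(0,1)$.
\end{itemize}
\end{itemize}
\medskip

\noindent
In case a) we have $\ell\asymp1$, and $\eps\in(0,1)$ may be chosen freely. We now state the first main result.

\begin{theorem}\label{th:LG}
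Let \textup{(B)} hold, and let $|V(x)-U(r)|\leq Cv(r)r^{-1-\eps}$ for large $r$. Then for every sufficiently large $R$,
$$
u_V(x)\asymp r^{-\frac{d-1}2}\,v(r)^{-\frac12}\exp\Big(-\int_R^r\xi(s)\,ds\Big),\quad r\geq R.
$$
\end{theorem}

By Lemma \ref{lem:comp}(b), applying this theorem to $V-\lambda$ gives a two-sided estimate for a positive eigenfunction with eigenvalue $\lambda$, and an upper bound for any other. This is \eqref{eq:LGintro}.

The proof needs two lemmas. We write $y=(y_1,y^\perp)$. Let $\langle\cdot\rangle_S$ denote the average over $\theta$ in the unit sphere, and let $\omega(w)=e^w(1+w)^{-(d-1)/2}$. For $w\geq0$,
\begin{equation}\label{eq:sphere}
\big\langle e^{w\theta_1}\big\rangle_S\asymp\big\langle\theta_1^2e^{w\theta_1}\big\rangle_S\asymp\omega(w),\qquad\big\langle w^2(1-\theta_1^2)^2e^{w\theta_1}\big\rangle_S\leq C\omega(w).
\end{equation}
This is trivial for $d=1$. For $d\geq2$ it follows from the fact that $\theta_1$ has density $c(1-t^2)^{(d-3)/2}$ on $(-1,1)$.

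\begin{lemma}\label{lem:scales}
Let \textup{(B)} hold. There is $\kappa>0$ such that for large $r$, with $\xi,v,\ell$ evaluated at $r$ and $z=|y|+\xi|y^\perp|^2$,
\begin{equation}\label{eq:moment}
\sigma+\int z^2e^{\xi y_1+2\kappa|y|/\ell}\,\nu(dy)\leq C\ell v .
\end{equation}
Moreover, $\ell(s)\asymp\ell(r)$ for $r/2\leq s\leq2r$, and
\begin{equation}\label{eq:der}
|\xi^{(j)}|\leq\frac{C}{r^j\ell},\qquad|v^{(j)}|\leq\frac{Cv}{r^j},\qquad j=1,2.
\end{equation}
\end{lemma}

\begin{proof}
We first find $\kappa$ such that $t:=2\kappa/\ell$ satisfies
\begin{equation}\label{eq:margin}
t\leq\xi,\qquad\xi+t<m,\qquad\Lambda''(\xi+t)\leq C\ell v.
\end{equation}
In case a), $\xi$ stays in a compact subset of $(0,m)$ and any small $\kappa$ will do. In case b), take $t=1/(2C_0\ell)$. Convexity gives $\xi\ell\geq1$, so $t\leq\xi$. By (A), $(\Lambda/\Lambda')'\geq-C_0$. Hence on $[\xi,\xi+t]\cap[0,m)$ we have $\Lambda'/\Lambda\leq2\ell$, and therefore $\Lambda\leq e\Lambda(\xi)$. As $\Lambda(m-)=\infty$, this forces $\xi+t<m$. Using (A) once more, $\Lambda''(\xi+t)\leq4eC_0\ell^2\Lambda(\xi)=4eC_0\ell v$.

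On the sphere $y=s\theta$ we have $\xi|y^\perp|^2=s\cdot\xi s(1-\theta_1^2)$. By \eqref{eq:sphere} and $t\leq\xi$,
$$
\big\langle z^2e^{\xi y_1+t|y|}\big\rangle_S\leq Cs^2e^{ts}\omega(\xi s)\leq Cs^2\omega\big((\xi+t)s\big)\leq C\big\langle y_1^2e^{(\xi+t)y_1}\big\rangle_S .
$$
The left side of \eqref{eq:moment} is thus at most $C\Lambda''(\xi+t)$, and \eqref{eq:margin} applies.

From \eqref{eq:moment} we get $\Lambda''(\xi)\leq C\ell v$ and $|\Lambda'''(\xi)|\leq C\ell^2v$. Now \eqref{eq:der} follows by differentiating the identities $\Lambda(\xi(r))=U(r)$ and $\Lambda'(\xi(r))=v(r)$ twice. Finally, $|(\log\ell)'|=|v'/v-U'/U|\leq C/r$.
\end{proof}

The next lemma computes the action of $L$ on radial exponential functions. The size of its error term is what makes the constants in Theorem \ref{th:LG} uniform.

\begin{lemma}\label{lem:expansion}
Let \textup{(B)} hold. Let $S\in C^2([0,\infty))$ be constant near $0$, and let $S'=\xi+\eta$ for large $r$, where $r|\eta|+r^2|\eta'|\leq C$. Then $\phi(x)=e^{-S(r)}$ satisfies
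\begin{equation}\label{eq:expansion}
\frac{L\phi(x)}{\phi(x)}=U+v\Big(\eta-\frac{d-1}{2r}-\frac{v'}{2v}\Big)+O\Big(\frac{v\ell}{r^2}\Big),\quad r\to\infty.
\end{equation}
\end{lemma}

\begin{proof}
Let $x=re_1$ with $r$ large. Put $\tilde r=|x-y|$ and $\delta=r-\tilde r$, so that $|\delta|\leq|y|$ and $\delta\leq y_1$. Define
$$
E=S(r)-S(\tilde r)-\xi y_1,\qquad E_0=\eta y_1-\frac{\xi'}2y_1^2-\frac{\xi}{2r}|y^\perp|^2 .
$$
We claim that for all $y\in\R^d$,
\begin{equation}\label{eq:claim}
|e^E-1-E_0|\leq Cr^{-2}z^2e^{2\kappa|y|/\ell}.
\end{equation}

We first check that $E\leq\kappa|y|/\ell$. Since $\delta\leq y_1$, we have $E\leq\int_{\tilde r}^r(S'(s)-\xi(r))\,ds$. In case a) the function $S'$ converges, so this integral is $o(|y|)$, uniformly in $y$. In case b) the function $\xi$ is increasing and gives a non-positive contribution. The integral is then at most $C|y|/r$ if $\tilde r\geq r/2$, and at most $C\log r$ if $\tilde r<r/2$, in which case $|y|\geq r/2$. Both bounds are $o(|y|/\ell)$, because $\ell\leq Cr^{1-\eps}$.

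By \eqref{eq:der} we also have $|E_0|\leq Cr^{-1}z(1+|y|/\ell)$. These two bounds give \eqref{eq:claim} for $|y|>r/2$, since there $1\leq2z/r$.

Let $|y|\leq r/2$. Then
$$
\delta=y_1-\frac{|y^\perp|^2}{\tilde r+r-y_1}=y_1-\frac{|y^\perp|^2}{2r}+O\Big(\frac{|y|\,|y^\perp|^2}{r^2}\Big).
$$
Taylor's formula and Lemma \ref{lem:scales} give
$$
S(r)-S(\tilde r)=\xi\delta-\frac{\xi'}{2}\delta^2+\eta\delta+O\Big(\frac{|y|^3}{r^2\ell}+\frac{|y|^2}{r^2}\Big).
$$
Combining the two expansions, we obtain $|E-E_0|\leq Cr^{-2}|y|z(1+|y|/\ell)$. In particular, $|E|\leq Cr^{-1}z(1+|y|/\ell)$. Now \eqref{eq:claim} follows from $|e^E-1-E|\leq E^2e^{E\vee0}$.

Since $\nu$ is symmetric and has exponential moments,
$$
\frac{L\phi(x)}{\phi(x)}=\sigma\Big(S'^2-S''-\frac{d-1}{r}S'\Big)+\int\big(e^{\xi y_1+E}-1-(\xi+\eta)y_1\big)\,\nu(dy).
$$
Replace $e^E$ by $1+E_0$, and drop the term $\sigma(\eta^2-\eta'-(d-1)\eta/r)$. By \eqref{eq:claim} and \eqref{eq:moment}, the error is $O(v\ell/r^2)$. What remains is
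\begin{multline*}
\Lambda(\xi)+\eta\Big(2\sigma\xi+\int y_1(e^{\xi y_1}-1)\,\nu(dy)\Big)-\frac{\xi'}2\Big(2\sigma+\int y_1^2e^{\xi y_1}\nu(dy)\Big)\\
-\frac{\xi}{2r}\Big(2\sigma(d-1)+\int|y^\perp|^2e^{\xi y_1}\nu(dy)\Big).
\end{multline*}
The first two brackets equal $\Lambda'(\xi)$ and $\Lambda''(\xi)$. The third is the Laplacian in $\zeta^\perp$ of the radial function $\zeta\mapsto\Lambda(|\zeta|)=\log\E_0e^{\zeta\cdot X_1}$ at $\zeta=\xi e_1$, so it equals $(d-1)\Lambda'(\xi)/\xi$. As $v'=\xi'\Lambda''(\xi)$, we arrive at \eqref{eq:expansion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:LG}]
We have $|V-U|\leq CU\ell r^{-1-\eps}=o(U)$, so $u_V$ is defined for large $R$. Let $\phi_\pm$ be functions as in Lemma \ref{lem:expansion}, with
$$
\eta=\frac{d-1}{2r}+\frac{v'}{2v}\pm r^{-1-\eps/2}.
$$
This choice is admissible by \eqref{eq:der}. Since $\ell/r^2\leq Cr^{-1-\eps}$, we get
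$$
\frac{L\phi_\pm}{\phi_\pm}-V=v\,\big(\pm r^{-1-\eps/2}+O(r^{-1-\eps})\big).
$$
By Lemma \ref{lem:comp}(a), $c\phi_+\leq u_V\leq C\phi_-$ when $R$ is large. The function $r^{-1-\eps/2}$ is integrable at infinity, so both $\phi_+$ and $\phi_-$ are comparable to the claimed expression.
\end{proof}

\section{Exponential densities with doubling terms}\label{sec:exp}

We now treat exponential densities in the range of potentials where the step length $\ell$ is no longer small compared to $r$. Isotropy is not needed here. A function $g:[0,\infty)\to(0,\infty)$ is called \emph{doubling} if $g(s)\leq Cg(t)$ whenever $\frac12\leq\frac{1+s}{1+t}\leq2$. In that case
\begin{equation}\label{eq:doub}
C^{-1}(1+t)^{-C}\leq g(s+t)/g(s)\leq C(1+t)^C,\quad s,t\geq0.
\end{equation}
Averaging $g(\theta r)$ against a smooth bump in $\theta\in[1,2]$ gives a comparable function which is smooth for $r>0$, is monotone if $g$ is, and satisfies $r|g'|+r^2|g''|\leq Cg$.

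\medskip
\begin{itemize}
\item[\bfseries(C)] The restriction of $\nu$ to the complement of some ball $B_{R_1}$ has a density $f$ which is comparable there to $F(y):=e^{-m|y|}g(|y|)$, where $m>0$ and $g$ is decreasing and doubling.
\end{itemize}
\medskip

\noindent
We extend $f$ by zero to $B_{R_1}$ and put $k(s)=(1+s)^{(d-1)/2}g(s)$.

\begin{theorem}\label{th:one}
Let \textup{(C)} hold. Let $U$ be increasing, doubling and unbounded, let $V(x)\asymp U(r)$ for large $r$, and let $R$ be sufficiently large.
\begin{itemize}
\item[(1)] If $\int_0^\infty k/U<\infty$, then $u_V(x)\asymp F(x)/U(r)$ for large $r$.
\item[(2)] If $\int_0^\infty k/U=\infty$, then $u_V(x)U(r)/F(x)\to\infty$ as $r\to\infty$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th:crit}
Suppose that for some $\eps,b>0$ and $\rho=\frac{d+1}2-\gamma>0$ we have, at infinity,
$$
\nu(dy)=e^{-m|y|}|y|^{-\gamma}\big(1+O(|y|^{-\eps})\big)\,dy,\qquad V(x)=br^{\rho}\big(1+O(r^{-\eps})\big).
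$$
Let $\alpha>0$ be the unique solution of $c_0\mathrm B(\rho,\alpha)=b$, where $c_0=(2\pi/m)^{(d-1)/2}$. Then for every sufficiently large $R$,
$$
u_V(x)\asymp e^{-mr}r^{\alpha-\frac{d+1}{2}},\quad r\geq R.
$$
\end{theorem}

Both proofs rest on the following convolution lemma.

\begin{lemma}\label{lem:conv}
\textup{(a)} Let $F_i(y)=e^{-m|y|}g_i(|y|)$ with doubling $g_i$, and let $k_i(s)=(1+s)^{(d-1)/2}g_i(s)$, $i=1,2$. Then
$$
F_1\star F_2(x)\asymp F_1(x)\int_0^rk_2+F_2(x)\int_0^rk_1,\quad r\geq2.
$$
The constants depend only on $d$, $m$ and the doubling constants.

\textup{(b)} Let $F_i\geq0$ be bounded, with $F_i(y)=e^{-m|y|}|y|^{a_i-(d+1)/2}(1+O(|y|^{-\eps}))$ at infinity, where $a_1,a_2>0$. Then, with $\delta=\frac12\min(a_1,a_2,\eps,1)$,
$$
F_1\star F_2(x)=\big(c_0\mathrm B(a_1,a_2)+O(r^{-\delta})\big)\,e^{-mr}r^{a_1+a_2-\frac{d+1}{2}}.
$$
\end{lemma}

\begin{proof}
In (b), we may bound $F_i$ above and below by radial functions with the same asymptotics. So in both parts we may assume that $F_i(y)=e^{-m|y|}g_i(|y|)$. Let $d\geq2$, and use the coordinates
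$$
|y|=s+t,\qquad|x-y|=r-s+t,\qquad0\leq s\leq r,\quad t\geq0.
$$
By Heron's formula, the distance $\varrho$ from $y$ to the line $\R x$ satisfies $\varrho^2=4t(r+t)s(r-s)/r^2$. The volume element is $2|S^{d-2}|r^{-1}|y||x-y|\varrho^{d-3}\,ds\,dt$. Hence
\begin{equation}\label{eq:bipolar}
F_1\star F_2(x)=\frac{2|S^{d-2}|}{re^{mr}}\int_0^r\!\!\int_0^\infty e^{-2mt}g_1(s+t)g_2(r-s+t)(s+t)(r-s+t)\varrho^{d-3}\,dt\,ds.
\end{equation}
By \eqref{eq:doub}, the part $s\leq r/2$ is comparable to
\begin{equation}\label{eq:half}
F_2(x)\int_0^{r/2}g_1(s)(1+s)s^{\frac{d-3}2}\,ds\asymp F_2(x)\int_0^rk_1.
\end{equation}
The part $s\geq r/2$ is symmetric, and (a) follows.

For (b), the bound behind \eqref{eq:half} shows that the parts $s\leq\sqrt r$ and $s\geq r-\sqrt r$ have relative size $O(r^{-\delta})$. In the remaining range, set $t=0$ in every factor except $t^{(d-3)/2}e^{-2mt}$, and replace $g_i$ by the pure powers. This changes the integrand by the relative amount $O((1+t)^Cr^{-\delta})$. Since
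$$
2|S^{d-2}|\,2^{d-3}\int_0^\infty t^{\frac{d-3}2}e^{-2mt}\,dt=c_0,
$$
we are left with $c_0e^{-mr}r^{-(d-1)/2}\int s^{a_1-1}(r-s)^{a_2-1}ds$, up to the relative error $O(r^{-\delta})$. This proves (b).

For $d=1$ the same conclusions follow from the identity
$$
e^{mr}F_1\star F_2(x)=\int_0^rg_1(s)g_2(r-s)\,ds+\int_0^\infty e^{-2mt}\big(g_1(t)g_2(r+t)+g_1(r+t)g_2(t)\big)dt .\qedhere
$$
\end{proof}

Part (a) shows that $F^{2\star}/F\asymp h(r):=\int_0^rk$. The criterion of Theorem \ref{th:one} therefore reads $\int dh/U<\infty$. It holds for all admissible $U$ exactly when $h$ is bounded, as one sees by taking $U=1+h$. So the direct jump property is also necessary for \eqref{eq:onejump} to hold for all such potentials.

Let $\langle x\rangle\geq2$ be a smooth radial function equal to $|x|$ for $|x|\geq3$. Suppose that $\phi(x)=e^{-m\langle x\rangle}\tilde g(\langle x\rangle)$, where $\tilde g$ is smooth and doubling and $|\tilde g'|+|\tilde g''|\leq C\tilde g$. Then \eqref{eq:L} gives
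\begin{equation}\label{eq:small}
L\phi=f\star\phi+O(\phi).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:one}]
We start with the lower bounds. Write $X$ as the sum of the compound Poisson process with jump density $f$ and an independent remainder. Consider the event that the remainder stays within distance $1$ of $x$ up to time $1/U(r)$, and that the first compound Poisson jump occurs before this time. The strong Markov property at that jump gives, for large $r$,
\begin{equation}\label{eq:first}
u_V(x)\geq\frac{c}{U(r)}\inf_{|z-x|\leq1}f\star u_V(z).
\end{equation}
As $u_V=1$ on $B_R$, this yields $u_V\geq cF/U$ at infinity. Insert this bound into \eqref{eq:first} and apply Lemma \ref{lem:conv}(a) to $F$ and $F/U$. Removing bounded sets from their supports changes their convolution by $O(F)$. Therefore
$$
\frac{u_V(x)U(r)}{F(x)}\geq c\int_0^r\frac kU-C,
$$
which proves (2).

It remains to prove the upper bound in (1). We may assume that $g$ and $U$ have been smoothed as above. For $M\geq1$ let
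$$
\phi(x)=\frac{e^{-m\langle x\rangle}g(\langle x\rangle)}{U(\langle x\rangle)+M}.
$$
The doubling constant of $g/(U+M)$ is bounded uniformly in $M$. By Lemma \ref{lem:conv}(a) and the monotonicity of $U$,
$$
f\star\phi\leq CF\int_0^\infty\frac{k}{U+M},\quad r\geq3.
$$
On the other hand, $V\phi\geq cF$ for all $r$ larger than a number depending on $M$. The constants $c,C$ here do not depend on $M$, and the integral tends to $0$ as $M\to\infty$. Fix a large $M$. Since $\phi=o(F)$, \eqref{eq:small} gives $L\phi\leq V\phi$ at infinity. Lemma \ref{lem:comp}(a) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:crit}]
The function $a\mapsto\mathrm B(\rho,a)$ decreases strictly from $\infty$ to $0$, so $\alpha$ is well defined. Let $\phi_a(x)=e^{-m\langle x\rangle}\langle x\rangle^{a-(d+1)/2}$ and $\delta=\frac12\min(\rho,\alpha/2,\eps,1)$. By \eqref{eq:small} and Lemma \ref{lem:conv}(b), for $a\in[\alpha/2,\alpha]$,
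$$
(L-V)\phi_a=\big(c_0\mathrm B(\rho,a)-b+O(r^{-\delta})\big)r^\rho\phi_a .
$$
Take $a=\alpha-\delta/2$. For large $r$ we get
$$
|(L-V)\phi_\alpha|\leq Cr^{\rho-\delta}\phi_\alpha,\qquad(L-V)\phi_a\geq cr^{\rho-\delta/2}\phi_\alpha .
$$
Hence $(L-V)(\phi_\alpha+\phi_a)\geq0$ and $(L-V)(\phi_\alpha-\phi_a)\leq0$ at infinity. As $\phi_a\leq2^{-\delta/2}\phi_\alpha$, both functions $\phi_\alpha\pm\phi_a$ are positive and comparable to $\phi_\alpha$. We conclude by Lemma \ref{lem:comp}(a).
\end{proof}

\section{The integral test}\label{sec:IU}

In this section the process satisfies the following assumption.

\medskip
\begin{itemize}
\item[\bfseries(D)] $X$ has bounded transition densities at all positive times. There is an isotropic process, with characteristics $(\sigma I,\nu^\circ)$ satisfying (A), such that $\Sigma\asymp\sigma I$ as quadratic forms and $\nu\asymp\nu^\circ$ as measures.
\end{itemize}
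\medskip

\noindent
The functions $\Lambda,\xi,v,\ell$ refer to this isotropic process.

\begin{theorem}\label{th:IU}
Let \textup{(D)} hold, let $U$ satisfy \textup{(B.b)}, and let $V(x)\asymp U(r)$ for large $r$. Consider the condition
\begin{equation}\label{eq:test}
\int^\infty\frac{dr}{v(r)}<\infty .
\end{equation}
\begin{itemize}
\item[(1)] There exist $t>0$ and a ball $K$ with $T_t\I_K\asymp\varphi_0$ on $\R^d$ if and only if \eqref{eq:test} holds. In this case every eigenfunction $\varphi$ satisfies $|\varphi|\leq C\varphi_0$.
\item[(2)] The bound \eqref{eq:IU} holds for some $t>0$ if and only if \eqref{eq:test} holds and $r\xi(r)/U(r)$ is bounded at infinity.
\item[(3)] The bound \eqref{eq:IU} holds for every $t>0$ if and only if \eqref{eq:test} holds and $r\xi(r)/U(r)\to0$.
\end{itemize}
\end{theorem}

We prove this after three lemmas. Put $W=V-\lambda_0$, and choose $c_1,c_2>0$ with $c_1U\leq W\leq c_2U$ at infinity. The radius $R$ will be large and fixed, and $\tau=\tau_R$. By Lemma \ref{lem:comp}(b), $\varphi_0\asymp u_W$. Let
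$$
N(r)=\int_R^r\frac{ds}{\ell(s)},\quad r\geq R,
$$
and let $N(r)=0$ for $r<R$. By (B.b), $N(r)\geq cr^\eps$ for large $r$.

\begin{lemma}\label{lem:rough}
There is $b_0>0$ such that for every sufficiently large $R$ and all $x\in\R^d$,
\begin{equation}\label{eq:rough}
\frac{u_{W/2}(x)}{u_W(x)}\leq Ce^{CN(r)},\qquad\frac{u_{W+b_0U}(x)}{u_W(x)}\leq Ce^{-cN(r)} .
\end{equation}
Moreover, for $r\geq R$,
\begin{equation}\label{eq:size}
\inf_{B_r}u_W\geq e^{-Cr\xi(r)},\qquad u_W(x)\leq Ce^{-cr\xi(r)} .
\end{equation}
\end{lemma}

\begin{proof}
For $b>0$ let $\xi_b,\ell_b$ be the functions \eqref{eq:scales} built from $bU$. Concavity of $\Lambda^{-1}$ gives $\xi_b\asymp\xi$ and $\xi(r/2)\asymp\xi(r)$. By (A), the derivative of $\log(\Lambda'/\Lambda)$ with respect to $\log\Lambda$ is bounded. Hence $\ell_b\asymp\ell$, locally uniformly in $b$, and $bU$ satisfies (B.b). Since $\partial_b\xi_b=1/(b\ell_b)$, for fixed $b<b'$ we have
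\begin{equation}\label{eq:diff}
\xi_{b'}-\xi_b\asymp1/\ell .
\end{equation}

Let $\phi_b=e^{-S}$ be as in Lemma \ref{lem:expansion}, with $S'=\xi_b$ at infinity. Regard $S$ as a radial function on $\R^d$ and put $D=S(x)-S(x-y)$. Then
$$
\frac{L\phi_b}{\phi_b}=\Big[\nabla S\cdot\Sigma\nabla S+\int(e^D-1-D)\,d\nu\Big]+\Big[\int(D-y\cdot\nabla S)\,d\nu-\tr(\Sigma\nabla^2S)\Big].
$$
By \eqref{eq:der}, $|\nabla^2S|\leq C\xi(r)(1+|y|)^C$ on the ball of radius $|y|$ around $x$. So the second bracket is $O(\xi)$. This is $o(U)$, because $\Lambda(\xi)\geq c\xi^2$. The first bracket has a non-negative integrand, so it is comparable to the same expression for the isotropic process. By Lemma \ref{lem:expansion}, that expression equals $bU(1+o(1))$. Thus there is $M\geq1$, independent of $b$, such that
$$
M^{-1}bU\leq L\phi_b/\phi_b\leq MbU\quad\text{for large }r.
$$
Put $b_0=2M^2c_2$. For large $R$, Lemma \ref{lem:comp}(a) gives
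$$
u_W\geq c\phi_{Mc_2},\qquad u_W\leq u_{W/2}\leq C\phi_{c_1/(2M)},\qquad u_{W+b_0U}\leq C\phi_{2Mc_2}.
$$
Now \eqref{eq:rough} follows from \eqref{eq:diff}, and \eqref{eq:size} follows from $\int_R^r\xi_b\asymp r\xi(r)$ for large $r$.
\end{proof}

For paths stopped at $\tau$, define the probability measures
$$
\Q_x[G]=\frac{1}{u_W(x)}\,\E_x\Big[G\,e^{-\int_0^\tau W(X_s)ds};\ \tau<\infty\Big].
$$
The family $(\Q_x)$ inherits the strong Markov property at stopping times not exceeding $\tau$. Directly from the definition,
\begin{equation}\label{eq:Q}
\Q_x\Big[e^{\int_0^\tau J(X_s)ds}\Big]=\frac{u_{W-J}(x)}{u_W(x)}
\end{equation}
whenever $u_{W-J}$ is defined. The next two lemmas show that the time of descent from infinity under $\Q_x$ is governed by the integral in \eqref{eq:test}.

For $n\geq n_0$ choose $r_n$ with $U(r_n)=2^n$, where $n_0$ is so large that $r_{n_0}>R$. Put $\mu_n=c_12^{n-2}$. Then
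\begin{equation}\label{eq:mu}
W\geq2\mu_n\quad\text{outside }B_{r_{n-1}},\quad n>n_0.
\end{equation}

\begin{lemma}\label{lem:upper}
If \eqref{eq:test} holds, then there are numbers $\eps_j\to0$ such that
$$
\Q_x\big[e^{\mu_j\tau_{r_j}}\big]\leq e^{\mu_j\eps_j},\quad x\in\R^d,\ \ j\geq n_0 .
$$
\end{lemma}

\begin{proof}
For $n>n_0$ let $\zeta_n$ be the time spent in $B_{r_n}\setminus B_{r_{n-1}}$ before $\tau$. No such time accumulates before $\tau_{r_n}$. By the strong Markov property, \eqref{eq:mu}, \eqref{eq:Q} and \eqref{eq:rough},
$$
\Q_x\big[e^{\mu_n\zeta_n}\big]\leq\sup_{y\in B_{r_n}}\Q_y\big[e^{\mu_n\zeta_n}\big]\leq\sup_{B_{r_n}}\frac{u_{W/2}}{u_W}\leq e^{CN(r_n)} .
$$
We have $\tau_{r_j}\leq\sum_{n>j}\zeta_n$ and $\sum_{n>j}\mu_j/\mu_n=1$. H\"older's inequality gives
$$
\Q_x\big[e^{\mu_j\tau_{r_j}}\big]\leq\prod_{n>j}\Q_x\big[e^{\mu_n\zeta_n}\big]^{\mu_j/\mu_n}\leq e^{\mu_j\eps_j},\qquad\eps_j:=C\sum_{n>j}\frac{N(r_n)}{\mu_n}.
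$$
These are the tails of a convergent series, because
$$
\sum_{n>n_0}2^{-n}N(r_n)\leq\int_R^\infty\frac{1}{\ell(s)}\sum_{n:\,2^n\geq U(s)}2^{-n}\,ds\leq2\int_R^\infty\frac{ds}{v(s)}.\qedhere
$$
\end{proof}

\begin{lemma}\label{lem:lower}
For large $r$ we have $\displaystyle\Q_x[\tau]\geq c\int_R^r\frac{ds}{v(s)}$.
\end{lemma}

\begin{proof}
Let $Z=\int_0^\tau U(|X_s|)\,ds$. By \eqref{eq:Q} and \eqref{eq:rough}, $\Q_y[e^{-b_0Z}]\leq Ce^{-cN(|y|)}$. By Markov's inequality there is $\kappa_0>0$ such that
\begin{equation}\label{eq:Z}
\Q_y\big(Z\leq\kappa_0N(|y|)\big)\leq Ce^{-cN(|y|)},\quad|y|>R.
\end{equation}
Define a bounded decreasing function $\psi$ on $[0,\infty)$ by $\psi(\kappa_0N(s))=1/U(s)$, $s\geq R$. The function $U$ grows at most polynomially, while $N$ grows at least like a power. So \eqref{eq:Z} gives
$$
U(|y|)\,\Q_y[\psi(Z)]\leq1+CU(|y|)e^{-cN(|y|)}\leq C,\quad|y|>R.
$$
Put $Z_s=\int_s^\tau U(|X_t|)\,dt$. A change of variables gives $\int_0^Z\psi=\int_0^\tau U(|X_s|)\psi(Z_s)\,ds$. By the Markov property,
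$$
\Q_x\Big[\int_0^Z\psi\Big]=\Q_x\Big[\int_0^\tau U(|X_s|)\,\Q_{X_s}[\psi(Z)]\,ds\Big]\leq C\,\Q_x[\tau].
$$
By \eqref{eq:Z}, for large $r$ the left side is at least
$$
\frac12\int_0^{\kappa_0N(r)}\psi=\frac{\kappa_0}2\int_R^r\frac{ds}{\ell(s)U(s)}=\frac{\kappa_0}2\int_R^r\frac{ds}{v(s)}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:IU}]
We use repeatedly that a symmetric L\'evy process stays within distance $1$ of its starting point up to any given time with positive probability.

Suppose first that \eqref{eq:test} holds. By the strong Markov property at $\tau_{r_j}$, Lemma \ref{lem:upper} and \eqref{eq:size},
\begin{equation}\label{eq:key}
u_{W-\mu_j,\,r_j}(x)\leq\frac{u_W(x)\,\Q_x[e^{\mu_j\tau_{r_j}}]}{\inf_{B_{r_j}}u_W}\leq\exp\big(\mu_j\eps_j+Cr_j\xi(r_j)\big)\,u_W(x).
\end{equation}

\smallskip\noindent
\emph{Part (1).} Assume \eqref{eq:test}. For an eigenfunction $\varphi$ with eigenvalue $\lambda$, choose $j$ with $\mu_j\geq\lambda-\lambda_0$. Lemma \ref{lem:comp}(b) and \eqref{eq:key} give $|\varphi|\leq C\varphi_0$.

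Next, let $\tau'=\tau_{r_{n_0}}$. By Lemma \ref{lem:upper} there is $t$ with $\Q_x(\tau'\leq t)\geq1/2$ for all $x$. As $u_W\leq1$, this implies
$$
\E_x\Big[e^{-\int_0^{\tau'}W(X_s)ds};\ \tau'\leq t\Big]\geq u_W(x)/2.
$$
Let the path stay within distance $1$ of $X_{\tau'}$ until time $t$. We obtain $T_t\I_K\geq c\varphi_0$ for $K=B_{r_{n_0}+1}$. The reverse bound holds because $\I_K\leq C\varphi_0$.

Conversely, suppose that $T_t\I_K\geq c\varphi_0$, and take $R$ so large that $K\subset B_R$. Since $W$ is bounded below, $T_t\I_K(x)\leq Cu_W(x)\,\Q_x(\tau\leq t)$. Hence $\inf_x\Q_x(\tau\leq t)>0$, and the Markov property gives $\sup_x\Q_x[\tau]<\infty$. Lemma \ref{lem:lower} yields \eqref{eq:test}.

\smallskip\noindent
\emph{Parts (2) and (3).} Consider the estimate
\begin{equation}\label{eq:GSD}
T_t1\leq C_t\,\varphi_0 .
\end{equation}
By \eqref{eq:size}, $\varphi_0$ is integrable, so \eqref{eq:IU} implies \eqref{eq:GSD}. Conversely, $q_{3t}(x,y)\leq\|q_t\|_\infty T_t1(x)T_t1(y)$, so \eqref{eq:GSD} implies \eqref{eq:IU} at time $3t$. It is therefore enough to study \eqref{eq:GSD}.

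Suppose that \eqref{eq:GSD} holds for a given $t$. Since $W\geq c$ outside $B_R$ and $u_W\leq1$,
$$
\Q_x(\tau>t+s)\leq e^{-cs}e^{\lambda_0t}\,T_t1(x)/u_W(x)\leq Ce^{-cs},\quad s>0.
$$
So $\sup_x\Q_x[\tau]<\infty$, and \eqref{eq:test} follows from Lemma \ref{lem:lower}. Paths staying near $x$ give $T_t1(x)\geq c_te^{-CtU(r)}$ for large $r$. Comparing this with \eqref{eq:size}, we get $\limsup_{r\to\infty}r\xi(r)/U(r)\leq Ct$, with $C$ independent of $t$. This proves necessity in (2) and (3).

For sufficiency assume \eqref{eq:test}, and split $e^{\lambda_0t}T_t1(x)=\E_x[e^{-\int_0^tW(X_s)ds}]$ over the events
$$
\{\tau_{r_{n_0}}\leq t\}\qquad\text{and}\qquad\{\tau_{r_j}\leq t<\tau_{r_{j-1}}\},\quad j>n_0.
$$
The first event contributes at most $C_tu_W(x)$, since $W$ is bounded below and $\inf_{B_{r_{n_0}}}u_W>0$. On the $j$-th event $W(X_s)\geq\mu_j$ for all $s\leq t$, by \eqref{eq:mu}. Its contribution is thus at most $e^{-\mu_jt}u_{W-\mu_j,\,r_j}(x)$. Using \eqref{eq:key} and $\mu_j=c_1U(r_j)/4$, we obtain
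$$
\frac{e^{\lambda_0t}T_t1(x)}{u_W(x)}\leq C_t+\sum_{j>n_0}\exp\Big(-\mu_j\Big(t-\eps_j-C\,\frac{r_j\xi(r_j)}{U(r_j)}\Big)\Big).
$$
The series converges for large $t$ if $r\xi(r)/U(r)$ is bounded, and for every $t>0$ if this ratio tends to $0$.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Verification of assumption (A)}

\begin{lemma}\label{lem:examples}
An isotropic process satisfies \textup{(A)} in each of the following cases. The asymptotic relations hold for large $r$, whenever $U(r)\to\infty$.
\begin{itemize}
\item[(a)] At infinity $\nu$ has a density comparable to $e^{-m|y|}|y|^{-\gamma}$, with $\rho=\frac{d+1}2-\gamma>0$. Then $\xi\asymp1$ and $\ell\asymp U^{1/\rho}$.
\item[(b)] At infinity $\nu$ has a density comparable to a positive log-concave function of $|y|$. If this function is $e^{-a|y|^p}|y|^{-\gamma}$ with $a>0$ and $p>1$, then $\xi\asymp(\log U)^{1-1/p}$ and $\ell\asymp(\log U)^{1/p}$.
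\item[(c)] $\nu\neq0$ has bounded support. Then $\xi\asymp\log U$ and $\ell\asymp1$.
\item[(d)] $\nu=0$. Then $\xi\asymp\sqrt U$ and $\ell\asymp1/\sqrt U$.
\end{itemize}
\end{lemma}

\begin{proof}
The ratio $\Lambda\Lambda''/(\Lambda')^2$ tends to $1/2$ at $0$, so we only need to consider $\xi\uparrow m$. In cases (a) and (b), let $f(s)$, $s>R_1$, be the comparison profile. The Gaussian part and the jumps in $B_{R_1}$ contribute $O(e^{R_1\xi})$ to $\Lambda,\Lambda',\Lambda''$. This is negligible, because the integrals below tend to infinity, and they do so faster than $e^{2R_1\xi}$ when $m=\infty$. Taking spherical averages as in \eqref{eq:sphere}, we get
$$
\Lambda^{(j)}(\xi)\asymp\xi^{-\frac{d-1}2}\int_{R_1}^\infty s^j\,e^{\xi s}s^{\frac{d-1}2}f(s)\,ds,\quad j=0,1,2.
$$
In case (a) this is comparable to $(m-\xi)^{-\rho-j}$, which gives all the claims.

In case (b) the function $e^{\xi s}s^{(d-1)/2}f(s)$ is log-concave. If $m<\infty$, it is increasing for $\xi=m$, so $\Lambda(m-)=\infty$. A positive random variable $Y$ with a log-concave density satisfies $\E Y^2\leq2(\E Y)^2$, and (A) follows. For the explicit density, Laplace's method shows that the integrals concentrate at $s\asymp\xi^{1/(p-1)}$ and that $\log\Lambda(\xi)\asymp\xi^{p/(p-1)}$.

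In case (c), let $R_1$ be the radius of the support. Jumps with $y_1>R_1/2$ dominate, so $\Lambda\asymp\Lambda'\asymp\Lambda''$ and $\log\Lambda(\xi)\sim R_1\xi$. Case (d) is immediate.
\end{proof}

\subsection{Exponential densities with polynomial terms}

\begin{corollary}\label{cor:exp}
Let $X$ be isotropic with bounded transition densities, and let
$$
\nu(dy)=e^{-m|y|}|y|^{-\gamma}\big(1+O(|y|^{-\eps})\big)\,dy
$$
at infinity, where $\gamma\geq0$ and $\eps>0$. Let $V(x)=b|x|^\beta$ with $b,\beta>0$, and let $\rho=\frac{d+1}{2}-\gamma$. The following hold for large $r$.
\begin{itemize}
\item[(1)] If $\beta>\rho$, then $\varphi_0(x)\asymp e^{-mr}r^{-\gamma-\beta}$.
\item[(2)] If $\beta=\rho$, then $\varphi_0(x)\asymp e^{-mr}r^{\alpha-\gamma-\beta}$, where $c_0\mathrm B(\rho,\alpha)=b$.
\item[(3)] If $\beta<\rho$, then
$$
\varphi_0(x)\asymp r^{-\frac{d-1}2-\frac{\beta(1+\rho)}{2\rho}}\exp\Big(-\int_R^r\Lambda^{-1}(bs^\beta-\lambda_0)\,ds\Big).
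$$
In particular,
$$
\log\big(e^{mr}\varphi_0(x)\big)\sim\frac{\rho}{\rho-\beta}\Big(\frac{c_0\Gamma(\rho)}{b}\Big)^{1/\rho}r^{1-\beta/\rho}.
$$
\end{itemize}
Moreover, if $\rho>0$, then $T_t\I_K\asymp\varphi_0$ for some $t>0$ and some ball $K$ if and only if $\beta>\rho/(1+\rho)$.
\end{corollary}

\begin{proof}
Recall that $\varphi_0\asymp u_{V-\lambda_0}$. Parts (1) and (2) follow from Theorems \ref{th:one} and \ref{th:crit}.

If $\beta<\rho$, take $U(r)=br^\beta-\lambda_0$. Lemma \ref{lem:examples}(a) gives $\ell\asymp r^{\beta/\rho}$ and $v\asymp r^{\beta(1+\rho)/\rho}$, so Theorem \ref{th:LG} applies. Since $\int_{S^{d-1}}e^{w\theta_1}d\theta\sim(2\pi/w)^{(d-1)/2}e^w$ as $w\to\infty$, we have $\Lambda(\xi)\sim c_0\Gamma(\rho)(m-\xi)^{-\rho}$ as $\xi\uparrow m$. This gives the logarithmic asymptotics in (3).

For $\beta<\rho$ the last assertion follows from Theorem \ref{th:IU}(1). For $\beta\geq\rho$, Theorems \ref{th:one} and \ref{th:crit} give $u_{W-1}\asymp u_W$, where $W=V-\lambda_0$. By \eqref{eq:Q}, $\sup_x\Q_x[e^\tau]<\infty$. The bound $T_t\I_K\asymp\varphi_0$ then follows as in the proof of Theorem \ref{th:IU}(1), with $\tau$ in place of $\tau'$.
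\end{proof}

\subsection{Superexponential and bounded jumps}

\begin{corollary}\label{cor:light}
Let \textup{(D)} hold. Suppose that $\nu^\circ$ has a density comparable to $e^{-a|y|^p}|y|^{-\gamma}$ at infinity, with $a>0$ and $1<p<\infty$, or that $\nu^\circ\neq0$ has bounded support, in which case we put $p=\infty$. Let $V(x)\asymp U(r)$ for large $r$, where $U$ is increasing, doubling and unbounded. Then the semigroup is intrinsically ultracontractive if and only if
$$
\lim_{r\to\infty}\frac{U(r)}{r(\log r)^{1-1/p}}=\infty\qquad\text{and}\qquad\int^\infty\frac{dr}{U(r)(\log r)^{1/p}}<\infty .
$$
\end{corollary}

\begin{proof}
After smoothing, $U$ satisfies (B.b), because $\ell\leq C(\log r)^{1/p}$ by Lemma \ref{lem:examples}. The first condition above implies $\log U(r)\asymp\log r$, and so does the condition $r\xi(r)/U(r)\to0$. Hence Theorem \ref{th:IU}(3) and Lemma \ref{lem:examples} give the result.
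\end{proof}

For $U(r)=r(\log r)^{1-1/p}(\log\log r)^\theta$ the first condition holds when $\theta>0$, and the second when $\theta>1$. In the range $0<\theta\leq1$ we have $V/|\log\varphi_0|\to\infty$ by \eqref{eq:size}, and yet intrinsic ultracontractivity fails. So the pointwise criterion which is valid under the direct jump property does not extend to these processes.

\subsection{Decaying potentials}
Case a) of (B) requires nothing of the process beyond an exponential moment. We illustrate it with Coulomb tails.

\begin{corollary}
Let $X$ be isotropic with $m>0$, and let $V(x)=-a/r+O(r^{-1-\eps})$ at infinity, where $a\in\R$ and $\eps>0$. Let $\varphi$ be a bounded, continuous, strictly positive eigenfunction with eigenvalue $\lambda\in(-\Lambda(m-),0)$, and put $\xi_0=\Lambda^{-1}(|\lambda|)$. Then
$$
\varphi(x)\asymp e^{-\xi_0r}\,r^{\frac{a}{\Lambda'(\xi_0)}-\frac{d-1}2},\quad r\geq1.
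$$
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:comp}(b) and Theorem \ref{th:LG} with $U(r)=|\lambda|-a/r$. Here $v\asymp1$ and $\xi(r)=\xi_0-a/(\Lambda'(\xi_0)r)+O(r^{-2})$.
\end{proof}

\end{document}
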